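\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oh}{\widehat{\omega}}
\newcommand{\sh}{\widehat{\sigma}}
\newcommand{\Sh}{\widehat{\Sigma}}

\title[Short proofs for $N$-continued fraction sequences]
{Short proofs of the balance and complexity theorems for
$\boldsymbol{N}$-continued fraction sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $N$-continued fraction sequence $\omega(x,N)$ and its dual $\oh(x,N)$ are binary
$S$-adic words that are Sturmian for $N=1$. Langeveld, Rossi, and Thuswaldner found
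explicit balance constants for these words and computed their factor complexity. We give
short, self-contained proofs of both theorems. Balance follows from a descent without
case distinctions on pairs of factors whose lengths may differ. The complexity of both
words is read off from one list of right special factors; this also corrects one case of
the original formulas. As a by-product, we obtain a recursion on the digits of $x$ that
characterizes the optimal balance constant of $\oh(x,N)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Sturmian sequences are $1$-balanced, have $n+1$ factors of each length $n$, and are
governed by regular continued fractions. Langeveld, Rossi, and Thuswaldner~\cite{LRT}
attached analogous sequences $\omega(x,N)$ and $\oh(x,N)$ to continued fractions whose
numerators all equal $N$. Their paper has two main theorems: one gives explicit balance
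constants \cite[Theorem~4.4]{LRT}, and the other gives the factor complexity
\cite[Theorem~5.9]{LRT}. When all digits of $x$ agree, $\oh(x,N)$ is the fixed point of
the substitution of a quadratic simple Parry number. In that case the balance constant is
due to Turek~\cite{Tu}, and the complexity is covered by Frougny, Mas\'akov\'a, and
Pelantov\'a~\cite{FMP}. For arbitrary digits we know of no proofs besides those
in~\cite{LRT}.

The purpose of this article is to prove both theorems more simply. We keep the strategy
of desubstitution, as well as the words $S_k$ and $T_k$, from \cite{LRT}. Our other tools
also have precedents. Pairs of factors of unequal lengths appear in work on the balance of
Arnoux--Rauzy and related words by Berth\'e, Cassaigne, and Steiner~\cite{BCS}, by
Delecroix, Hejda, and Steiner~\cite{DHS}, and by Andrieu~\cite{An}. Counting special
factors is classical (see Cassaigne~\cite{Ca}). For a single binary substitution, Tan,
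Wen, and Zhang~\cite{TWZ} use an analogue of our map $\Phi$ and the longest common suffix
of two preimages. Creutz and Pavlov~\cite{CP} count right special words of $S$-adic
subshifts by means of their longest common suffixes. No result of these papers is needed
in our proofs.

\subsection{Outline of the paper}
Section~\ref{sec:prel} fixes notation. In Section~\ref{sec:ncf} we define the two
sequences and describe one step of desubstitution.

Section~\ref{sec:bal} treats balance. The proof in \cite{LRT} desubstitutes an unbalanced
pair of factors of equal length. Most of its work goes into normalizing the ends of this
pair, comparing the lengths of the preimages, and making these lengths equal again, which
leads to several cases. We ask instead that one factor has a large surplus of zeros and
the other a large surplus of ones, with no condition on the lengths. Desubstitution
preserves this property, by a computation of two lines (Theorem~\ref{thm:bal}).

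Section~\ref{sec:comp} treats factor complexity. The proof in \cite{LRT} studies infinite
left special factors, maximal left special factors, and total bispecial factors of $\oh$
in seven lemmas, and then adapts the results to $\omega$. We use right special factors,
because the substitutions involved commute with taking longest common suffixes. One lemma
then describes all these factors, for both sequences at once, and
Theorem~\ref{thm:comp} follows by counting.

\section{Preliminaries}\label{sec:prel}

\subsection{$\boldsymbol{N}$-continued fraction expansions}
Fix an integer $N\ge1$. Each $x\in[0,1]\setminus\Q$ has a unique expansion
\[
x=[0;d_1,d_2,\ldots]_N=\cfrac{N}{d_1+\cfrac{N}{d_2+\ddots}}
\]
with integer digits $d_n\ge N$, its \emph{greedy NCF expansion}. Below, $x$ is only a name
for this sequence of digits. We put $d=d_1$ and $x'=[0;d_2,d_3,\ldots]_N$. The numerators
and denominators of the convergents are defined by $p_{-1}=q_0=1$, $p_0=q_{-1}=0$, and
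\[
p_n=d_np_{n-1}+Np_{n-2},\qquad q_n=d_nq_{n-1}+Nq_{n-2}\qquad(n\ge1).
\]

\subsection{Words}
All words are over $\{0,1\}$, and $\varepsilon$ is the empty word. We write $|u|$ for the
length of $u$, $|u|_a$ for the number of letters $a$ in $u$, and $u\subset\nu$ if $u$ is a
factor of $\nu$. A \emph{run} is a maximal string of consecutive equal letters. The
longest common suffix of $u$ and $v$ is denoted by $u\wedge v$. Substitutions act on
finite and infinite words letter by letter, and products of substitutions denote
composition.

\section{$N$-continued fraction sequences}\label{sec:ncf}

\subsection{Definition of the sequences}

\begin{definition}[NCF sequence and its dual, \cite{LRT}]
For $x=[0;d_1,d_2,\ldots]_N$ and $n,k\ge1$ let
\[
\sigma_n:\begin{cases}0\mapsto0^{d_n}1^N,\\1\mapsto0,\end{cases}\qquad
\sh_n:\begin{cases}0\mapsto0^{d_n}1,\\1\mapsto0^N,\end{cases}\qquad
\begin{aligned}
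\Sigma_k&=\sigma_1\cdots\sigma_{k-1}(0),\\
\Sh_k&=\sh_1\cdots\sh_{k-1}(0).
\end{aligned}
\]
In both $(\Sigma_k)$ and $(\Sh_k)$ each word is a proper prefix of the next. The limits
are the \emph{NCF sequence} $\omega=\omega(x,N)$ and the \emph{dual NCF sequence}
$\oh=\oh(x,N)$.
\end{definition}

Let $\tau$ be the substitution $0\mapsto0$, $1\mapsto1^N$. Evaluating on letters gives
$\tau\sh_n=\sigma_n\tau$, so
\begin{equation}\label{eq:tau}
\Sigma_k=\tau(\Sh_k),\qquad \omega=\tau(\oh).
\end{equation}
With $\Sigma_0=1$ we have $\Sigma_{k+1}=\Sigma_k^{d_k}\Sigma_{k-1}^N$ for $k\ge1$. Hence
$|\Sigma_k|_0=q_{k-1}$ and $|\Sigma_k|_1=p_{k-1}$, and
\begin{equation}\label{eq:len}
|\Sigma_k|=p_{k-1}+q_{k-1},\qquad |\Sh_k|=\frac{p_{k-1}}{N}+q_{k-1}\qquad(k\ge1).
\end{equation}

\subsection{Desubstitution}
From now on the pair $(\nu,M)$ stands for either $(\oh,1)$ or $(\omega,N)$, and
$\oh'=\oh(x',N)$. By the definition and \eqref{eq:tau},
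\[
\nu=\rho(\oh'),\qquad\text{where}\quad
\rho:\begin{cases}0\mapsto0^d1^M,\\1\mapsto0^N.\end{cases}
\]
For a finite word $w$ we put
\[
\Phi(w)=\rho(w)\,0^d.
\]

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item The sequence $\oh'$ is a concatenation of the words $0$ and $10$. Accordingly, $\nu$
is a concatenation of \emph{short blocks} $\rho(0)=0^d1^M$ and \emph{long blocks}
$\rho(10)=0^{d+N}1^M$. Long blocks occur.
\item Let $\nu=\oh$. If $1z1\subset\oh$, then $z=\Phi(w)$ with $0w0\subset\oh'$. If $z1$
is a prefix of $\oh$, then $z=\Phi(w)$ with $w\subset\oh'$.
\item For all finite words $u,v$ we have $\Phi(u)\wedge\Phi(v)=\Phi(u\wedge v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $\oh'$ is a concatenation of the words $0^{d_2}1$ and $0^N$, and it
begins with the first of them. So it contains a $1$, and each $1$ is followed by $0$.

(2) The ones of $\oh$ are exactly the last letters of the images of the zeros of $\oh'$,
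and $\rho(w0)=\Phi(w)1$.

(3) This holds because $\rho(0)$ and $\rho(1)$ end in different letters.
\end{proof}

\section{Balance properties of $N$-continued fraction sequences}\label{sec:bal}

\subsection{Balance results}

\begin{definition}[Balance and crossing pairs]
Let $C\ge1$ be an integer. A sequence is \emph{$C$-balanced} if
$\bigl||u|_a-|v|_a\bigr|\le C$ for each letter $a$ and all factors $u,v$ of equal length.
A pair $(u,v)$ of factors of arbitrary lengths is \emph{$C$-crossing} if
\[
|u|_0-|v|_0>C\qquad\text{and}\qquad|v|_1-|u|_1>C.
\]
The \emph{weight} of a pair $(u,v)$ is $|u|_1+|v|_0$.
\end{definition}

A binary sequence is $C$-balanced if and only if it has no $C$-crossing pair. Indeed, two
factors of equal length that violate balance are $C$-crossing in one of their two orders.
Conversely, cut the longer word of a $C$-crossing pair down to the length of the other.
Cutting $u$ preserves $|v|_1-|u|_1>C$, and cutting $v$ preserves $|u|_0-|v|_0>C$.

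\begin{theorem}[{\cite[Theorem~4.4]{LRT}}]\label{thm:bal}
Let $K\ge N\ge1$ and $C=\bigl\lfloor\frac{K-1}{K+1-N}\bigr\rfloor+1$. Let $W_{K,N}$ be the
set of $x\in[0,1]\setminus\Q$ with $d_n\ge K$ for all $n$. Then for every $x\in W_{K,N}$,
\begin{enumerate}
\item $\oh(x,N)$ is $C$-balanced;
\item $\omega(x,N)$ is $NC$-balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $C(K+1-N)>K-1$, that is, $C+1+K(C-1)>NC$. Suppose that (1) fails. Among all
$x\in W_{K,N}$ and all $C$-crossing pairs $(u,v)$ of $\oh(x,N)$, choose a pair of least
weight.

Delete the zeros at both ends of $v$, and extend an occurrence of $u$ by zeros as far as
possible on both sides. The pair stays $C$-crossing and its weight does not grow. Since
$|v|_1\ge2$, Lemma~\ref{lem:basic}~(2) now gives
\[
u=\Phi(U),\qquad v=1\Phi(V)1,\qquad\text{with}\quad U,\ 0V0\subset\oh'.
\]
From $|\Phi(w)|_1=|w|_0$ and $|\Phi(w)|_0=d|w|_0+N|w|_1+d$ we get
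\begin{align}
|0V0|_0-|U|_0&=|v|_1-|u|_1\ \ge\ C+1,\label{eq:a}\\
N\bigl(|U|_1-|0V0|_1\bigr)&=|u|_0-|v|_0+d\bigl(|V|_0-|U|_0\bigr)
\ \ge\ C+1+K(C-1)\ >\ NC.\label{eq:b}
\end{align}
Thus $(0V0,U)$ is a $C$-crossing pair of $\oh(x',N)$, and $x'\in W_{K,N}$. Its weight is
$|V|_1+|U|_0<|v|_0+|u|_1$, a contradiction.

(2) Suppose that $(u,v)$ is an $NC$-crossing pair of $\omega$. Delete the ones at both
ends of $u$, and extend an occurrence of $v$ by ones as far as possible on both sides. The
pair stays $NC$-crossing, and neither word cuts a run of ones. By \eqref{eq:tau},
$u=\tau(U)$ and $v=\tau(V)$ with $U,V\subset\oh$. Then $|U|_0-|V|_0>NC\ge C$ and
$|V|_1-|U|_1>C$, contrary to (1).
\end{proof}

Taking $K=N$ gives constants that are valid for all $x$.

\begin{corollary}\label{cor:bal}
Every dual NCF sequence is $N$-balanced, and every NCF sequence is $N^2$-balanced.
\end{corollary}

\subsection{Imbalance results}
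The descent can be reversed. This is not needed for either main theorem, but it gives a
characterization of the kind asked for in \cite[Questions~7.1]{LRT}.

\begin{proposition}\label{prop:exact}
Let $C\ge1$ be an integer and put $b_0=b_1=C+1$. For $n\ge1$, as long as $b_n\ge2$, define
\[
b_{n+1}=\Bigl\lceil\frac{b_{n-1}+d_n(b_n-2)}{N}\Bigr\rceil .
\]
Then $\oh(x,N)$ is $C$-balanced if and only if this recursion never reaches the value $1$.
\end{proposition}

\begin{proof}
Say that $(u,v)$ has \emph{type} $(a,b)$ if $|u|_0-|v|_0\ge a$ and $|v|_1-|u|_1\ge b$. Let
$a\ge1$, $b\ge2$, and $c=\lceil(a+d(b-2))/N\rceil$. By the equalities in \eqref{eq:a} and
\eqref{eq:b}, the construction above turns a pair of type $(a,b)$ in $\oh$ into a pair of
type $(b,c)$ and of smaller weight in $\oh'$. If the recursion never reaches $1$, this
step can be repeated forever. Hence $\oh$ has no pair of type $(b_0,b_1)$, and it is
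$C$-balanced.

Conversely, let $(y,U)$ have type $(b,c)$ in $\oh'$. After shortening $y$ we may assume
that $y=0V0$ and $|y|_0-|U|_0=b$. The word $1\Phi(V)1$ is a suffix of $\rho(y)$, and
$\Phi(U)$ is a prefix of both $\rho(U0)$ and $\rho(U10)$. So both words are factors of
$\oh$, and by the same equalities $(\Phi(U),1\Phi(V)1)$ has type $(a,b)$. Now suppose that
$b_{n+1}=1$. Then $b_n=2$, because $d_n\ge N$. The pair $(00,1)$ has type $(2,1)$ and
occurs in every dual NCF sequence. Lifting it $n$ times yields a pair of type $(b_0,b_1)$,
that is, a $C$-crossing pair, in $\oh$.
\end{proof}

For example, let all digits equal $N\ge2$ and take $C=N-1$. Then $b_n=N+1-n$ for
$1\le n\le N$, so the constant $N$ in Corollary~\ref{cor:bal} is optimal ({\it
cf.}~\cite{Tu}).

\section{Factor complexity of $N$-continued fraction sequences}\label{sec:comp}

\subsection{Definitions and preliminaries}

\begin{definition}[Complexity and right special factors]
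The number of factors of $\nu$ of length $n$ is denoted by $p_\nu(n)$. A word $z$ is
\emph{right special} in $\nu$ if $z0$ and $z1$ are both factors of $\nu$.
\end{definition}

Suffixes of right special factors are right special. Each factor has one or two extensions
to the right, so $p_\nu(n+1)-p_\nu(n)$ is the number of right special factors of length
$n$.

Let $P_k=\Sh_k$ if $\nu=\oh$, and $P_k=\Sigma_k$ if $\nu=\omega$. As in \cite{LRT}, define
\[
S_0=\varepsilon,\quad T_0=1^{M-1},\qquad
S_k=P_k^{d_k}\cdots P_2^{d_2}P_1^{d_1},\quad T_k=P_k^{N-1}S_k\quad(k\ge1),
\]
and put $s_k=|S_k|$ and $t_k=|T_k|$. In particular $S_1=0^d$ and $T_1=0^{d+N-1}$. Since
$d_k\ge N$ and $|P_k|$ increases with $k$,
\[
0=s_0\le t_0<s_1\le t_1<s_2\le t_2<\cdots.
\]
A prime marks the corresponding words for $\oh'$. From $P_{k+1}=\rho(P_k')$ we obtain
\begin{equation}\label{eq:ST}
S_{k+1}=\Phi(S_k'),\qquad T_{k+1}=\Phi(T_k')\qquad(k\ge1).
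\end{equation}

\subsection{Characterization of right special factors}

\begin{lemma}\label{lem:rs}\mbox{}
\begin{enumerate}
\item The right special factors of $\nu$ are exactly the suffixes of $T_0,T_1,T_2,\ldots$
\item For $0\le k<l$ we have $T_k\wedge T_l=S_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each induction below runs over all $x$ and both choices of $\nu$ simultaneously.

(1) By Lemma~\ref{lem:basic}~(1), a power of a letter is right special if and only if it
is a suffix of $T_0=1^{M-1}$ or of $T_1=0^{d+N-1}$. If $w$ is right special in $\oh'$,
then $w0,w10\subset\oh'$. Their images under $\rho$ begin with $\Phi(w)1$ and $\Phi(w)0$,
so $\Phi(w)$ is right special in $\nu$. By \eqref{eq:ST} and induction on $k$, every $T_k$
is right special.

For the converse we use induction on the length. It remains to consider a right special
factor $z$ that contains both letters. Its last run is preceded by the other letter, and
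it can either stop or continue. The runs of $\nu$ are $1^M$, $0^d$, and $0^{d+N}$, so $z$
ends in $10^d$. This final $0^d$ begins a short block in an occurrence of $z1$, and a long
block in an occurrence of $z0$. Hence $\oh'$ has prefixes $u0$ and $v10$ such that $z$ is
a suffix of both $\Phi(u)$ and $\Phi(v)$. By Lemma~\ref{lem:basic}~(3), $z$ is a suffix of
$\Phi(u\wedge v)$.

Let $w$ be the longest suffix of $u\wedge v$ with $|w|<|z|$. Then $w$ is right special in
$\oh'$, and $z$ is still a suffix of $\Phi(w)$ because $|\Phi(w)|>|w|$. By induction $w$
is a suffix of some $T_k'$, and we may take $k\ge1$ since $T_0'=\varepsilon$. Therefore
$z$ is a suffix of $\Phi(T_k')=T_{k+1}$.

(2) The word $T_l$ ends in $0$ for $l\ge1$ and in $10^d$ for $l\ge2$. This settles $k=0$
and $k=1$. For $k\ge2$, Lemma~\ref{lem:basic}~(3), \eqref{eq:ST}, and induction give
$T_k\wedge T_l=\Phi(T_{k-1}'\wedge T_{l-1}')=\Phi(S_{k-1}')=S_k$.
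\end{proof}

\subsection{Results on factor complexity}
The next statement is \cite[Theorem~5.9]{LRT}, with the correction explained in
Remark~\ref{rem:corr}.

\begin{theorem}\label{thm:comp}
Let $N\ge1$ and $x\in[0,1]\setminus\Q$, and let $\nu$ be $\omega(x,N)$ or $\oh(x,N)$. For
$k\ge1$ put
\[
E_k=(N-1)\sum_{j=-1}^{k-2}(p_j+q_j)\quad\text{if }\nu=\omega,\qquad
E_k=(N-1)\sum_{j=0}^{k-2}\Bigl(\frac{p_j}{N}+q_j\Bigr)\quad\text{if }\nu=\oh.
\]
Then $p_\nu(n)\le2n$ for all $n\ge1$, and
\begin{equation}\label{eq:comp}
p_\nu(n)=\begin{cases}
1,&n=0,\\
2n,&1\le n\le t_0,\\
n+1+E_k,&t_{k-1}<n\le s_k\quad(k\ge1),\\
2n-s_k+E_k,&s_k<n\le t_k\quad(k\ge1).
\end{cases}
\end{equation}
Here $t_0=N-1$ for $\omega$ and $t_0=0$ for $\oh$.
\end{theorem}

\begin{proof}
Given $m\ge0$, let $k$ be least with $m\le t_k$. By Lemma~\ref{lem:rs}, the right special
factors of length $m$ are the suffixes of length $m$ of the words $T_l$ with $l\ge k$. All
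$T_l$ with $l>k$ end in $S_{k+1}$, and $s_{k+1}>m$, so together they contribute one
factor. The word $T_k$ contributes a second one exactly when $m>|T_k\wedge T_{k+1}|=s_k$.
Summing over $0\le m<n$, we find
\[
p_\nu(n)=n+1+\#\{m<n\,:\,s_k<m\le t_k\text{ for some }k\ge0\}.
\]
For $n\ge1$ this set lies in $\{1,\ldots,n-1\}$, whence $p_\nu(n)\le2n$. By
\eqref{eq:len} we have $\sum_{j=0}^{k-1}(t_j-s_j)=E_k$. In the four cases of
\eqref{eq:comp} the set therefore has $0$, $n-1$, $E_k$, and $E_k+n-1-s_k$ elements,
respectively.
\end{proof}

\begin{remark}\label{rem:corr}
Our first differences $p_\nu(n+1)-p_\nu(n)$ agree with those in \cite{LRT}, and so do the
first three cases of \eqref{eq:comp}. In the fourth case the arXiv text of \cite{LRT} has
a slip in the summation: both formulas carry an extra $+1$, and the sum for $\omega$ runs
to $k-1$ instead of $k-2$. For instance, take $N=d_1=2$ and $n=3$. The factors of $\oh$
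are $000,001,010,100$, and those of $\omega$ are $000,001,011,110,100$. Formula
\eqref{eq:comp} gives $4$ and $5$, whereas the printed formulas give $5$ and $7$.
\end{remark}

\section{Perspectives}
Proposition~\ref{prop:exact} concerns only the dual sequence. In passing from $\omega$ to
$\oh$ in the proof of Theorem~\ref{thm:bal}~(2), we weakened the inequality
$|U|_0-|V|_0>NC$ to $|U|_0-|V|_0>C$. Keeping the stronger inequality suggests a way to
study the optimal constant of $\omega(x,N)$. It would also be interesting to apply
crossing pairs to the sequences with varying numerators proposed in \cite[Section~7]{LRT}.

\end{document}
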